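# Fractional zero forcing: exact blowup formulas and a fixed-parameter algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hogben, Palmowski, Roberson and Young proved that the fractional forcing number $Z_f$ equals the skew zero forcing number, and that its positive semidefinite analogue $Z_f^+$ is computed by a three-color game. They also gave an algorithm recognizing $Z_f=0$. We replace both limit theorems by one exact formula, valid for every blowup and every forcing capacity. Our principal result is that $Z_f(G)\le k$ can be decided in time $2^{O(k\log k)}n^2(n+m)$. Thus skew zero forcing is fixed-parameter tractable, which settles a problem left open by Scheffler. In contrast, $Z_f^+$ and the higher-capacity analogues of both parameters are W[P]-complete.

## 1. Introduction

Graphs are finite and simple, and $G$ has $n$ vertices and $m$ edges. Suppose the vertices are colored blue and white. In the *standard* game, the only *region* is the set of all white vertices. In the *positive semidefinite* (PSD) game, the regions are the components of the white subgraph.

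In either game with *capacity* $q\ge1$, a blue vertex with at most $q$ neighbors in a region may *force* those neighbors, turning them blue. A *forcing set* is an initial blue set from which all vertices can be made blue. Write $F_q(G)$ and $F_q^+(G)$ for its minimum size in the two games.

In the *skew* versions, the forcing vertex may have either color. Write $S_q(G)$ and $S_q^+(G)$ for the resulting minima. Then $S_1=Z^-$ is the skew zero forcing number. Also, $S_1^+$ is the three-color PSD parameter of [HPRY], since there one may color all non-dark vertices light blue at no cost. A superscript $\bullet$ stands for either game.

For positive integers $\mathbf r=(r_v)$, the blowup $G^{(\mathbf r)}$ replaces each vertex $v$ by an independent *cluster* of size $r_v$, and each edge by a complete bipartite graph. We write $G^{(r)}$ when every $r_v=r$. The parameters of [HPRY] are
$$Z^\bullet_{[r]}(G)=F^\bullet_r(G^{(r)}),\qquad Z^\bullet_f(G)=\inf_r Z^\bullet_{[r]}(G)/r .$$
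They differ from the linear programming parameter that is also called the fractional zero forcing number.

### Previous results

The main theorems of [HPRY] are
$$Z_f=S_1=Z^-\qquad\text{and}\qquad Z_f^+=S_1^+. \tag{1}$$
That paper also shows that $Z^+_{[r]}(G)$ is affine in $r$ for $r\ge n$, and that leaf stripping decides whether $Z_f(G)=0$. Blowups with capacity $q=1$ were studied by Lin [L1], and we claim no novelty for that case.

By (1), exhaustive search decides $Z_f^\bullet(G)\le k$ in time $n^{k+O(1)}$. Lin [L2] showed that $n-Z^-(G)$ is the Grundy total domination number.

Scheffler [S] studied the parametric duals of the Grundy domination problems. He proved that $Z^-$ is fixed-parameter tractable in the treewidth, but treewidth is unbounded on graphs with bounded $Z^-$. Deciding $Z^-(G)\le k$ with parameter $k$ is the one dual problem he leaves open.

Ordinary zero forcing is fixed-parameter tractable by work of Aazami and of Bhyravarapu et al., and [S] gives the bound $2^{O(k^2)}n$. Göttlicher, Hofmann and Niederbudde [GHN] proved W[P]-completeness of $F_q$ for each $q\ge2$.

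### New results

A *schedule* $\sigma$ is a complete run of the skew game on $G$ with unlimited capacity. It consists of a partition $V(G)=P_0\cup\dots\cup P_t$, with $P_0$ possibly empty, and vertices $u_1,\dots,u_t$ such that
$$P_i=N(u_i)\cap C_i\ne\emptyset\qquad(1\le i\le t),$$
where $C_i$ is a region for the blue set $P_{<i}=P_0\cup\dots\cup P_{i-1}$.

Let $L=\{u_i:u_i\notin P_{<i}\}$ be the set of vertices that force while white. Put $c_i=q$, except that $c_i=\infty$ in the PSD game when $|C_i|=1$. Write $\mathbf r(P)=\sum_{v\in P}r_v$.

**Theorem A.** *For all $G$, $\mathbf r$ and $q$,*
$$F^\bullet_q(G^{(\mathbf r)})=\mathbf r(V(G))-\max_\sigma\sum_{i=1}^t\min\{c_i,\ \mathbf r(P_i)-|P_i\cap L|\}. \tag{2}$$
*Consequently:*

1. *If $q<r$, then $F_q(G^{(r)})=(r-q)n+qZ^-(G)$.*
2. *For all integers $\lambda,r\ge1$, we have $0\le F^\bullet_{\lambda r}(G^{(r)})-rS^\bullet_\lambda(G)\le\lfloor n/2\rfloor$.*
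3. *The sequence $Z^\bullet_{[r]}(G)$ is concave for $r\ge2$. It is affine with slope $S_1^\bullet(G)$ for $r\ge\max\{2,\lfloor n/2\rfloor\}$.*

*In the standard game, even paths show that the error bound for $\lambda=1$ and the threshold in part 3 are sharp.*

Both identities in (1) follow from part 2 with $\lambda=1$. In general, part 2 identifies $S_\lambda^\bullet$ as the fractional version of $F_\lambda^\bullet$. The next two theorems determine the parameterized complexity of all these fractional parameters.

**Theorem B.** *Given $G$ and $k\ge2$, a deterministic algorithm running in time $2^{O(k\log k)}n^2(n+m)$ either finds a minimum skew zero forcing set or correctly reports that $Z_f(G)=Z^-(G)>k$.*

The same algorithm handles ordinary and directed zero forcing. For ordinary zero forcing it improves the parameter dependence in [S], at the price of a larger polynomial factor.

**Theorem C.** *Let $\pi$ be $S_\lambda^+$ for a fixed $\lambda\ge1$, or $S_\lambda$ for a fixed $\lambda\ge2$. In particular, $\pi$ may be $Z_f^+$. Deciding $\pi(G)\le k$ is W[P]-complete with parameter $k$. Under the Exponential Time Hypothesis (ETH), it has no $f(k)n^{o(k)}$-time algorithm for any computable $f$. These statements hold on split graphs for $S_\lambda^+$, and on bipartite graphs for $S_\lambda$.*

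The proof of Theorem A refines the cluster viewpoint of [HPRY]. Theorem B uses iterative compression [RSV] and important separators, as does the algorithm for directed feedback vertex set [CLLOR]. Two further ingredients are needed here. An exchange lemma compares forcing processes that match forcers to targets in different ways. A recursion then overcomes the fact that forcing numbers can grow without bound under vertex deletion. Its separator step is adapted from the construction of directed tree decompositions [JRST].

## 2. Proof of Theorem A

All the games are monotone. Indeed, if $B\subseteq B'$, then every region for $B'$ lies in a region for $B$, so a force from $B$ can be reproduced from $B'$ in zero or more steps. Hence supersets of forcing sets are forcing sets, and available forces may be performed in any order.

**Upper bound in (2).** Fix a schedule and color the clusters over $P_0$ blue. Over $P_i$, leave exactly $\min\{c_i,\mathbf r(P_i)-|P_i\cap L|\}$ vertices white, keeping a blue vertex in each cluster over $L$.

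Suppose the clusters over $P_{<i}$ have become blue. The cluster of $u_i$ contains a blue vertex $x$. Every white vertex over $P_i$ is adjacent to $x$, and its region lies over $C_i$. All neighbors of $x$ over $C_i$ lie over $P_i$. At most $q$ of these are white, unless $c_i=\infty$, in which case each white one is a region by itself. So $x$ can force them all. By induction, the whole blowup becomes blue.

**Lower bound in (2).** Let $B$ be a forcing set of the blowup, and let $P_0$ index the clusters contained in $B$. We construct a schedule, maintaining that the current blue set is $B$ together with the clusters over $P_{<i}$.

If white vertices remain, some blue vertex $x$ can force. Let its cluster be that of $u_i$. There are two possibilities for the region into which it forces:

- The region consists of all white vertices over a region $C_i$ of $G$.
- In the PSD game, it is one vertex over a singleton region $C_i$. In this case, let $x$ force all white vertices over $C_i$, one at a time.

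Put $P_i=N(u_i)\cap C_i$. Exactly the initially white vertices over $P_i$ have now been forced, and there are at most $c_i$ of them. In the finished schedule, each cluster over $L$ meets $B$, because it contained a blue vertex before anything in it was forced. So the number forced at step $i$ is also at most $\mathbf r(P_i)-|P_i\cap L|$. This proves (2).

**Consequences.** We use two observations. First,
$$S^\bullet_\lambda(G)=n-\max_\sigma\sum_{i=1}^t\min\{\lambda,|P_i|\}. \tag{3}$$
A successful skew run of capacity $\lambda$ is a schedule with $|P_i|\le\lambda$ for all $i\ge1$. Conversely, a schedule gives a forcing set by leaving white only $\min\{\lambda,|P_i|\}$ vertices of each $P_i$, $i\ge1$.

Second, $|L|\le\lfloor n/2\rfloor$. When a white vertex forces, all its neighbors become blue. For each $u\in L$, choose a vertex $v_u$ that $u$ forces while white. The vertices $v_u$ are distinct. Moreover $v_u\notin L$, since otherwise $v_u$ would have made $u$ blue earlier. This proves the bound.

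For part 1, every summand in (2) equals $q$, and the largest possible $t$ is $n-Z^-(G)$ by (3).

For part 2, the $i$th summand lies between $r\min\{\lambda,|P_i|\}-|P_i\cap L|$ and $r\min\{\lambda,|P_i|\}$. Apply the two observations.

For part 3, let $q=r\ge2$. The $i$th summand is $r-1$ if $P_i$ is a single vertex of $L$, and is $r$ otherwise. If $b(\sigma)$ counts the steps of the first kind, then
$$Z^\bullet_{[r]}(G)=\min_\sigma\{r(n-t)+b(\sigma)\},\qquad 0\le b(\sigma)\le\lfloor n/2\rfloor. \tag{4}$$
A minimum of affine functions is concave. For $r\ge\lfloor n/2\rfloor$, it is attained by first maximizing $t$ and then minimizing $b$.

For sharpness, consider the standard game on a path with $2h$ vertices. In a schedule with $t=2h$, each vertex forces exactly one neighbor and is itself forced. Since the path has no cycles, the vertices split into $h$ pairs that force each other. The first to act in each pair is white, so $b=h$. Such a schedule exists: let alternate vertices force, starting from one end, and then do the same from the other end. Every other schedule costs at least $r$ in (4), and forcing along the path from a blue endpoint costs exactly $r$. Thus $Z_{[r]}=\min\{r,h\}$ and $Z^-=0$. ∎

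## 3. Proof of Theorem B

### 3.1 Forcing systems

A *system* $\mathcal H$ has a finite set $V$ of points and a finite set of rules. Each rule $e$ has sets $U(e)\subseteq N(e)\subseteq V$. The rule may force $v$ if $v\in U(e)$ and $v$ is the only white point of $N(e)$.

Let $\ell$ be the number of points and rules plus $\sum_e|N(e)|$. The final blue set $\operatorname{cl}(Y)$ obtained from $Y$ is computable in time $O(\ell)$. Let $z(\mathcal H)$ be the minimum size of a *forcing set*, meaning a set with closure $V$. The system is *square* if it has equally many rules and points.

Skew zero forcing is the square system with $U(e_v)=N(e_v)=N_G(v)$. Ordinary zero forcing has $U(e_v)=N_G(v)$ and $N(e_v)=N_G[v]$. Directed versions use out-neighborhoods. It therefore suffices to prove the following.

**Theorem B′.** *Given a square system with $n$ points and $k\ge2$, one can find a minimum forcing set or correctly report $z(\mathcal H)>k$ in time $2^{O(k\log k)}n^2\ell$.*

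We use the familiar correspondence between forcing and triangular submatrices. A sequence $(e_1,v_1),\dots,(e_t,v_t)$ is *triangular* if $v_i\in U(e_i)$ for all $i$, and $v_j\notin N(e_i)$ whenever $i<j$. Its rules are distinct, as are its points.

A sequence is triangular exactly when it is a complete list of forces starting from $V\setminus\{v_1,\dots,v_t\}$. Hence $z(\mathcal H)=|V|-\max t$. Subsequences of triangular sequences are triangular.

### 3.2 Important separators

Let $\alpha,\omega$ be vertices of a digraph. A *separator* is a set $Q$ of other vertices meeting every path from $\alpha$ to $\omega$. Let $\rho(Q)$ be the set reachable from $\alpha$ after deleting $Q$. An inclusion-minimal separator $Q$ is *important* if no separator $Q'$ has $|Q'|\le|Q|$ and $\rho(Q')\supsetneq\rho(Q)$.

**Fact** ([CHM]; see also [C+, Chapter 8]). There are at most $4^p$ important separators of size at most $p$. They can be listed in time $2^{O(p)}$ times the size of the digraph.

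Given a digraph $A$ and a vertex set $X$, say that $Q$ *shields* $v$ if it meets every path from $X$ to $v$. Endpoints and paths of length zero count.

**Lemma 1.** *For each vertex $a$ there are families $\mathcal I_j(a)$, $j\ge0$, with the following properties.*

- *The family $\mathcal I_j(a)$ has at most $4^j$ members. Each has size $j$ and shields $a$. They can be listed in time $2^{O(j)}$ times the size of $A$.*
- *If $Q$ is an inclusion-minimal set shielding $a$, then for some $j\le|Q|$ a member of $\mathcal I_j(a)$ shields every vertex of $Q$.*

*Proof.* Reverse all arcs. Add vertices $\alpha,\omega$, the arc $\alpha\to a$, and the arcs $x\to\omega$ for $x\in X$. The separators are exactly the sets shielding $a$. Let $\mathcal I_j(a)$ consist of the important separators of size $j$.

Given $Q$, consider the separators $Q'$ with $|Q'|\le|Q|$ and $\rho(Q')\supseteq\rho(Q)$. Choose one maximizing $|\rho(Q')|$ and then minimizing $|Q'|$. It is important.

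Let $v\in Q\setminus Q'$. By minimality of $Q$, the vertex $v$ has an in-neighbor in $\rho(Q)$, so $v\in\rho(Q')$. Thus $Q'$ meets every path from $v$ to $\omega$, which means that it shields $v$. It trivially shields its own vertices. ∎

### 3.3 Exchange and compression

Let $X$ be a forcing set of a system, not necessarily square. Fix a complete list $M$ of forces from $X$. Write $\mu(e)$ for the point forced by a rule $e$ in $M$, and let $W$ be the set of unused rules.

Define an acyclic digraph $A$ on $V$ with arcs $u\to\mu(e)$, for each used rule $e$ and each $u\in N(e)\setminus\{\mu(e)\}$. Shielding will refer to $A$ and $X$. We have
$$Q\text{ shields }v\quad\Longrightarrow\quad v\in\operatorname{cl}(Q). \tag{5}$$
To see this, use induction in a topological order. If $Q$ shields $v\notin Q$, then $v\notin X$ and $Q$ shields all in-neighbors of $v$. These lie in $\operatorname{cl}(Q)$, so the rule that forces $v$ in $M$ applies.

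For each $w\in W$, choose any $\min\{2,|N(w)|\}$ points of $N(w)$. Let $T$ be the set of chosen points, so $|T|\le2|W|$.

**Lemma 2 (exchange).** *Suppose $\operatorname{cl}(\emptyset)=\emptyset$ and $X$ is not a minimum forcing set. Then some minimum forcing set contains a member of $\mathcal I_j(a)$, for some $a\in T$ and $j\ge1$.*

*Proof.* Take a minimum forcing set $Y$ and a complete list of forces from it. This list is longer than $M$, so it uses a rule of $W$. Let $w$ be the first such rule, and let $y$ be the point it forces. Let $E$ be the set of rules used before $w$, and let $K$ be the blue set just before $w$ is used. Then
$$|K|=|Y|+|E|,\qquad N(e)\subseteq K\ \ (e\in E),\qquad N(w)\setminus\{y\}\subseteq K.$$
Since $\operatorname{cl}(\emptyset)=\emptyset$, we have $|N(w)|\ge2$. So one of the two points chosen from $N(w)$, say $a$, lies in $K$.

Every rule of $E$ occurs in $M$, although it may force a different point there. Put
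$$Y'=K\setminus\mu(E).$$
Since $\mu$ is injective and $\mu(E)\subseteq K$, we have $|Y'|=|Y|$.

Each point of $\mu(E)$ lies outside $X$ and has all its in-neighbors in $K$. Therefore, on any path from $X$ to $K$, the first point in $K$ belongs to $Y'$. Thus $Y'$ shields all of $K$. By (5), $\operatorname{cl}(Y')\supseteq K\supseteq Y$, so $Y'$ is a minimum forcing set.

Choose an inclusion-minimal $Q\subseteq Y'$ shielding $a$. Lemma 1 gives $Q'\in\mathcal I_j(a)$ with $j\le|Q|$ that shields all of $Q$. By (5), the set $(Y'\setminus Q)\cup Q'$ is a forcing set, and it is again minimum. Finally $Q'\ne\emptyset$, since $a\in\operatorname{cl}(Q')$. ∎

**Lemma 3 (compression).** *Given a square system and a forcing set $X_0$ of size at most $s$, where $s\ge2$, a minimum forcing set can be found in time $2^{O(s\log s)}\ell$.*

*Proof.* We explore a search tree whose nodes carry sets $Y$ of size at most $s$. The root carries $\emptyset$.

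At a node $Y$, compute $K=\operatorname{cl}(Y)$. This uses $|K|-|Y|$ rules, each with $N(e)\subseteq K$. Delete those rules, and delete the points of $K$ from $V$ and from all remaining rules. The residual system $\mathcal H_Y$ has these properties:

- It has $|Y|$ more rules than points.
- The closure of the empty set in it is empty.
- A set $Z\subseteq V\setminus K$ forces $\mathcal H_Y$ if and only if $Y\cup Z$ forces $\mathcal H$.

In particular, $X=X_0\setminus K$ forces $\mathcal H_Y$. Record the forcing set $Y\cup X$ of $\mathcal H$.

Now construct $A,W,T$ for $X$ in $\mathcal H_Y$. We have $|W|=|X|+|Y|\le2s$, so $|T|\le4s$. Create a child $Y\cup Q'$ for every $a\in T$, every $1\le j\le s-|Y|$, and every $Q'\in\mathcal I_j(a)$. After exploring the tree, output the smallest recorded set.

Call a node *good* if its set is contained in a minimum forcing set of $\mathcal H$. The root is good. At a good node, $z(\mathcal H)=|Y|+z(\mathcal H_Y)$. So either the recorded set is minimum, or Lemma 2 supplies a good child. Sizes increase strictly along branches, so some minimum forcing set is recorded.

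A branch ending at a set of size $h$ determines a composition of $h$. There are at most $2^h$ compositions, and a part of size $j$ allows at most $4s\cdot4^j$ choices. Hence at most $(32s)^h$ nodes carry a set of size $h$. Each node takes time $2^{O(s)}\ell$. ∎

### 3.4 Subsystems with small forcing number

It remains to produce a small forcing set to compress. Call a square system *reflexive* if its rules are indexed as $e_v$, $v\in V$, with $v\in N(e_v)$. Its digraph $D$ has an arc $u\to v$ whenever $u\in N(e_v)\setminus\{v\}$.

For $P\subseteq V$, let $\partial P$ be the set of points outside $P$ with an arc into $P$. The *width* of an ordering of $V$ is the maximum of $|\partial P|$ over its prefixes $P$.

Let $\mathcal H[P]$ have points $P$ and rules $e_v$, $v\in P$, with $U(e_v)$ and $N(e_v)$ intersected with $P$. This system is reflexive, with digraph $D[P]$. Write $z(P)=z(\mathcal H[P])$.

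**Lemma 4.** *In a reflexive system:*

1. *A forcing set of size $h$ yields, in linear time, an ordering of width at most $h$.*
2. *For every $P\subseteq V$, we have $z(P)\le z(V)+|\partial P|$.*
3. *If $C$ is a strong component of $D-X$, then $z(C)\le z(V)+|X|$.*

*Proof.* (1) Order the points $v$ by the time at which $e_v$ is used, placing the $h$ points with unused rules last. Consider a prefix $P$ all of whose rules are used. After those rules have acted, exactly $h+|P|$ points are blue. They include $\bigcup_{v\in P}N(e_v)=P\cup\partial P$, so $|\partial P|\le h$. Any longer prefix omits fewer than $h$ points.

(2) A longest triangular sequence omits exactly $z(V)$ rules. So at least $|P|-z(V)$ of its pairs have a rule indexed by $P$. The points of those pairs are distinct and lie in $P\cup\partial P$. Discard the at most $|\partial P|$ pairs whose points are outside $P$. What remains is triangular in $\mathcal H[P]$.

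(3) Let $P$ be the set of points that can reach $C$ in $D-X$. Then $\partial P\subseteq X$, so $z(P)\le z(V)+|X|$. There is no arc from $C$ to $P\setminus C$. Hence, in $\mathcal H[P]$, points of $C$ can be forced only by rules indexed by $C$. In a longest triangular sequence for $\mathcal H[P]$, keep the pairs whose points lie in $C$. There are at least $|C|-z(P)$ of them, so $z(C)\le z(P)$. ∎

### 3.5 The algorithm

First suppose that $\mathcal H$ is reflexive and $z(V)\le k$. We define a procedure $\mathrm{Solve}(C,X)$. Its input is a set $X$ with $|X|\le2k+1$ and a strong component $C$ of $D-X$. Its output is a minimum forcing set of $\mathcal H[C]$. By Lemma 4(3),
$$z(C)\le3k+1 \tag{6}$$
at every depth of the recursion.

**Step 1: find a cut.** Choose $v\in C$ and put $X^+=X\cup\{v\}$. Find a partition $X^+=X_1\cup X_2$ with $|X_1|,|X_2|\le k+1$, and a set $Y$ of at most $k$ points meeting every path of $D$ from $X_2$ to $X_1$. The set $Y$ may contain endpoints, and a part may be empty.

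These objects exist. Take an ordering of $V$ of width at most $k$, and a prefix $P$ containing exactly $\lfloor|X^+|/2\rfloor$ points of $X^+$. Then $X_1=X^+\cap P$ and $Y=\partial P$ work. To find a suitable choice, try all partitions and compute vertex cuts by augmenting paths. This takes time $2^{O(k)}\ell$.

**Step 2: recurse.** Put $Q=C\cap(Y\cup\{v\})$. Each strong component $C'$ of $D[C\setminus Q]$ is a strong component of $D-(X^+\cup Y)$. Let $K$ be the strong component of $D-Y$ containing $C'$, and put
$$X'=Y\cup(X^+\cap K).$$
The set $K$ cannot meet both $X_1$ and $X_2$, so $|X'|\le2k+1$. The strong component of $D-X'$ containing $C'$ lies in $K$. It therefore avoids $X^+\cup Y$, and so equals $C'$. Call $\mathrm{Solve}(C',X')$ for each $C'$.

**Step 3: order $C$.** By (6) and Lemma 4(1), each returned set gives an ordering of $D[C']$ of width at most $3k+1$. Concatenate these orderings in a topological order of the components, and put $Q$ last.

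Within $D[C]$, an arc entering a prefix comes from $Q$ or from the one component that the prefix splits. The width is therefore at most $3k+1+|Q|\le4k+2$.

**Step 4: compress along the ordering.** Apply Lemma 4(2) inside $\mathcal H[C]$. Every prefix $P$ satisfies
$$z(P)\le z(C)+4k+2\le7k+3.$$
Start with the empty prefix. If $u$ is the next point, then a minimum forcing set of $\mathcal H[P]$, together with $u$, forces $\mathcal H[P\cup\{u\}]$. This set has size at most $7k+4$, and Lemma 3 turns it into a minimum one. Continue until $P=C$.

To solve the whole system, call $\mathrm{Solve}(C,\emptyset)$ for each strong component $C$ of $D$. Then perform Steps 3 and 4 on $V$, with $Q=\emptyset$.

**Running time.** The point $v$ chosen by a call is absent from the components of its descendants, and sibling components are disjoint. So there are at most $n$ calls. Each performs at most $n$ compressions, for a total time of $2^{O(k\log k)}n^2\ell$.

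If $z(V)\le k$ is not promised, stop and report $z(V)>k$ whenever Step 1 fails or a computed minimum exceeds its stated bound. Lemma 3 needs no promise, so a run that finishes returns a minimum forcing set.

**General square systems.** In time $O(n\ell)$, find a maximum matching between rules and points, where $e$ may be matched to any point of $N(e)$. A triangular sequence is such a matching. So if more than $k$ rules are unmatched, report $z(\mathcal H)>k$.

Otherwise, pair the unmatched rules with the unmatched points. For each such rule $e$, add its partner to $N(e)$ and leave $U(e)$ unchanged. The resulting system $\mathcal H'$ is reflexive. Dropping the altered rules from a longest triangular sequence of $\mathcal H$ shows that $z(\mathcal H')\le z(\mathcal H)+k$. Also, every forcing set of $\mathcal H'$ forces $\mathcal H$.

Run the reflexive algorithm on $\mathcal H'$ with parameter $2k$. If $z(\mathcal H')>2k$, report $z(\mathcal H)>k$. Otherwise apply Lemma 3 in $\mathcal H$ to the set found. This proves Theorems B′ and B. ∎

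### 3.6 The dependence on $k$

**Proposition 5.** *From a loopless digraph whose minimum feedback vertex set has size $\tau$, one can construct in polynomial time a bipartite graph $G$ with $Z^-(G)=2\tau$.*

*Proof.* For each vertex $v$, take two points $v,v'$ and two rules with $U=N$, namely
$$\{v,v'\}\qquad\text{and}\qquad\{v\}\cup\{u,u':u\to v\}.$$
The sets closed under forcing are exactly the unions of pairs that contain the pair of $v$ whenever they contain the pairs of all its in-neighbors. Thus a set is forcing exactly when the pairs it meets form a feedback vertex set. So this square system has $z=\tau$.

Let $G$ be its incidence graph. The skew game on $G$ consists of two independent games: the system and its transpose. Reversing triangular sequences shows that they have the same forcing number. ∎

Hence a $2^{o(k\log k)}n^{O(1)}$ algorithm for $Z_f$ would give one for directed feedback vertex set. To my knowledge, no such algorithm is known.

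## 4. Proof of Theorem C

Membership in W[P] follows by guessing at most $k$ vertices and running the game.

For hardness, take a monotone circuit with $h\ge1$ inputs, consisting of AND and OR gates without constants. Let $\mathrm{opt}$ be the least number of true inputs that satisfies it. Deciding $\mathrm{opt}\le k$ is W[P]-complete [ADF]. This problem contains Dominating Set with the same $k$, so under ETH it has no $f(k)N^{o(k)}$ algorithm on instances of size $N$ [C+, Chapter 14]. It suffices to construct, in polynomial time, a graph with $\pi(G)=\mathrm{opt}$.

**Implications.** We first use a standard reduction to generating sets. Let $I$ consist of the inputs and $h+1$ copies of the gates, all copies sharing the inputs. Impose these implications:

- The predecessors of an AND gate jointly imply it.
- Each predecessor of an OR gate implies it.
- The $h+1$ outputs jointly imply each input.

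The minimum size of a set generating $I$ is $\mathrm{opt}$. A satisfying assignment generates the outputs, then all inputs, and then everything. Conversely, a minimum generating set has size at most $h$, so it misses one copy of the gates. If it contains all inputs, they satisfy the circuit. Otherwise, before the first new input is derived, the output of the missed copy must be derived from the chosen inputs.

**A gadget of capacity $\kappa\ge1$.** For each $g\in I$, take a block $B_g$ of $\kappa+2$ vertices. Add the following pairwise nonadjacent *rule vertices*:

- For each $(\kappa+1)$-subset of $B_g$, a *block rule* adjacent to that subset.
- For each implication $P\Rightarrow g$, a vertex adjacent to all of $B_p$ for each $p\in P$, and to $\kappa$ vertices of $B_g$.

With skew capacity $\kappa$, one blue vertex in a block makes the whole block blue, and the rule vertices simulate the implications. So $\mathrm{opt}$ initial vertices suffice to make all blocks blue.

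Conversely, let $K\subsetneq I$ be closed under the implications, and suppose exactly the blocks indexed by $K$ are blue. Then:

$(*)$ A block rule has either $0$ or $\kappa+1$ white neighbors in the blocks. An implication rule has either $0$ or at least $\kappa+2$.

**The PSD game.** Take $\kappa=\lambda$ and make the union of the blocks a clique. This is a split graph. Once all blocks are blue, each white rule vertex is a singleton region and can be forced. Hence $S_\lambda^+\le\mathrm{opt}$.

Let $B$ have fewer than $\mathrm{opt}$ vertices. The indices of the blocks it meets generate a set $K\ne I$. Enlarge $B$ to consist of the blocks indexed by $K$ and all rule vertices. The white vertices form one clique of size at least $\lambda+2$, so no block vertex can force. By $(*)$, no rule vertex can force. By monotonicity, $B$ is not a forcing set. Thus $S_\lambda^+=\mathrm{opt}$.

**The standard game with $\lambda\ge2$.** Take $\kappa=\lambda-1$, leave the union of the blocks independent, and attach one leaf to each rule vertex. This graph is bipartite. Leaves are used to absorb capacity in the same way in [GHN].

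The leaves force all rule vertices. Each rule vertex can then force its leaf along with $\kappa$ block vertices, so the simulation proceeds as before. Remaining leaves are forced at the end. Hence $S_\lambda\le\mathrm{opt}$.

Let $|B|<\mathrm{opt}$. Mark $g$ if $B$ meets $B_g$ or contains a leaf attached to a block rule of $g$. At most $|B|$ elements are marked, so they generate a set $K\ne I$. Leave white only the blocks outside $K$ and the leaves of their block rules. The resulting blue set contains $B$.

Block vertices and leaves have no white neighbors. By $(*)$, counting the white leaves, each rule vertex has either no white neighbors or at least $\kappa+2=\lambda+1$. No force is possible, so $B$ is not a forcing set. Thus $S_\lambda=\mathrm{opt}$. ∎
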